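\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Lehmer's conjecture for matrices over some imaginary quadratic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Let $d<0$ be squarefree, $d\neq-1,-3$. Taylor proved that a noncyclotomic Hermitian matrix over $\mathcal{O}_{\Q(\sqrt d)}$ has Mahler measure at least $\lambda_0=1.176\ldots$. We give a short proof that needs no classification of cyclotomic matrices and no computer search. The case of integer symmetric matrices, due to McKee and Smyth, is proved along the way.
\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a monic polynomial $P(z)=\prod_i(z-\alpha_i)\in\Z[z]$ is
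\[M(P)=\prod_i\max(1,|\alpha_i|).\]
Lehmer \cite{Lehmer} asked how close to $1$ a value $M(P)>1$ can be. The smallest value known is still the one he found, $\lambda_0=1.176280\ldots$, which is the largest real root of
\[L(z)=z^{10}+z^9-z^7-z^6-z^5-z^4-z^3+z+1.\]
In its strong form, \emph{Lehmer's conjecture} says that there is no smaller one.

Let $A$ be an $n\times n$ Hermitian matrix over the ring of integers of an imaginary quadratic field. Its characteristic polynomial $\chi_A$ lies in $\Z[t]$, and one defines $M(A)$ to be the Mahler measure of $z^n\chi_A(z+1/z)$. Then $M(A)=1$ exactly when all eigenvalues of $A$ lie in $[-2,2]$, in which case $A$ is called \emph{cyclotomic}.

For noncyclotomic integer symmetric matrices, Dobrowolski \cite{Dob} proved $M(A)\ge1.043$. McKee and Smyth \cite{McSm2} obtained the sharp bound $\lambda_0$. Starting from their classification of the cyclotomic matrices \cite{McSm1}, they listed all the minimal noncyclotomic ones: four infinite families and $125$ sporadic examples. Taylor \cite{Ta} combined their theorem with a further classification \cite{Ta2}, computer searches, and a structural analysis of matrices with more than ten rows, to prove the following.

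\begin{theorem}[Taylor]\label{main}
Let $d<0$ be squarefree with $d\neq-1,-3$. Every Hermitian matrix $A$ over $\mathcal{O}_{\Q(\sqrt d)}$ satisfies
\[M(A)=1\quad\text{or}\quad M(A)\ge\lambda_0.\]
\end{theorem}

Greaves and Taylor \cite{GT} handled $d=-1,-3$ by similar methods. We do not treat those two rings.

Our proof of Theorem \ref{main} uses none of these results. It needs only linear algebra, including the interlacing and Perron--Frobenius theorems. From \cite{McSm2,Ta} we keep the language of graphs and the idea of passing to a minimal noncyclotomic matrix. The saving comes from using the assumption $M(A)<\lambda_0$ at the start. It makes $4I-A^2$ so nearly positive semidefinite that short integral vectors on which its form vanishes must lie in its kernel. In a smallest counterexample this forces all degrees to be at most $3$, and leaves very little freedom near a vertex of degree $3$.

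Section 2 fixes notation and proves the lemma on short vectors. We then show that a smallest counterexample has entries in $\{0,\pm1\}$ (Section 3) and zero diagonal (Section 4), and we bound its extreme eigenvalues (Section 5). Section 6 draws the conclusion.

\section{Cyclotomic Matrices and Graphs}

\emph{From now on $R=\mathcal{O}_{\Q(\sqrt d)}$ with $d$ as in Theorem \ref{main}. Thus $|a|^2\in\Z$ for all $a\in R$, the real elements of $R$ are the rational integers, and every nonreal $a\in R$ has $|a|^2\ge2$.}

\subsection{Matrices}

We write $e_v$ for the standard basis vectors, $z(v)$ for the coordinates of a vector $z$, and $|z|$ for its Euclidean length. We have
\[M(A)=\prod_{|t|>2}m(t),\qquad m(t)=\tfrac12\left(|t|+\sqrt{t^2-4}\right),\]
where $t$ runs over the eigenvalues of $A$. As $m(t)$ increases with $|t|$, Cauchy's interlacing theorem gives $M(A')\le M(A)$ for every principal submatrix $A'$ of $A$. Put
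\[\theta_0=\lambda_0+\lambda_0^{-1}=2.02641\ldots,\qquad \mu_0=\sqrt{2+\theta_0}=2.00659\ldots.\]
Then $m(\theta_0)=\lambda_0$ and $m(\mu_0)=\sqrt{\lambda_0}$. Also $\theta_0$ is a root of
\[\ell(t)=t^5+t^4-5t^3-5t^2+4t+3,\]
because $L(z)=z^5\ell(z+1/z)$.

\subsection{Graphs}\label{graphs}

We identify a Hermitian matrix $A$ with the graph that has an edge labelled $A_{uv}$ between distinct indices $u,v$ whenever $A_{uv}\ne0$. \emph{Subgraphs} are induced, so they correspond to principal submatrices. The \emph{charge} of $v$ is $A_{vv}\in\Z$. The vertex is \emph{neutral} if its charge is zero, and \emph{charged} otherwise. Its \emph{degree} is
\[\deg v=\sum_u|A_{uv}|^2=(A^2)_{vv},\]
where the sum includes $u=v$. A vertex of degree $3$ is \emph{cubic}. We call $A$ a \emph{charged signed graph} if all its entries lie in $\{0,\pm1\}$, and a \emph{signed graph} if in addition every vertex is neutral.

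\emph{Switching} at $v$ negates row $v$ and column $v$, and preserves the spectrum. By switching we can give the edges of a tree any signs we like. We can give the edges of a cycle any signs with the same product as before.

Let $T_{a,b,c}$ be the tree formed by three paths, or \emph{legs}, with $a$, $b$ and $c$ edges, issuing from a common centre. The characteristic polynomial of $T_{1,2,6}$ is
\[t^{10}-9t^8+27t^6-31t^4+12t^2-1=\ell(t^2-2).\]
So $T_{1,2,6}$ has the eigenvalue $\mu_0$, and is noncyclotomic.

\subsection{Short Vectors}

\begin{lemma}\label{short}
Let $Q$ be a Hermitian $R$-matrix with diagonal entries at most $3$, and let $\eta>0$ be such that $Q+\eta I$ is positive semidefinite. If $z\in R^n$ satisfies $z^*Qz\le0$ and $\eta(3+\eta)|z|^2<1$, then $Qz=0$.
\end{lemma}

\begin{proof}
The integer $z^*Qz$ is at least $-\eta|z|^2>-1$, so it is $0$. Suppose that $w=Qz\ne0$. Since $\sum_v\overline{z(v)}w(v)=0$, there is a $v$ with $w(v)\neq0$ and $\operatorname{Re}\overline{z(v)}w(v)\ge0$. The Cauchy--Schwarz inequality for $Q+\eta I$ now gives the contradiction
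\[1\le|w(v)+\eta z(v)|^2=|e_v^*(Q+\eta I)z|^2\le(3+\eta)\,\eta|z|^2<1.\qedhere\]
\end{proof}

The inequality $\eta(3+\eta)|z|^2<1$ holds in each of the three cases we shall use:
\[\eta=0.107,\ |z|^2\le3;\qquad\eta=0.027,\ |z|^2\le12;\qquad\eta=0.0067,\ |z|^2\le48.\]

\section{Reduction to Charged Signed Graphs}

A \emph{counterexample} is a Hermitian $R$-matrix $A$ with $1<M(A)<\lambda_0$. Its eigenvalues, and those of its subgraphs, lie in $(-\theta_0,\theta_0)$. Deleting a zero row and column changes neither $M(A)$ nor the integer $\tr A^2=\sum_v\deg v$. Among the counterexamples with no zero row, consider those with $\tr A^2$ least. They have $n\le\tr A^2$, and we call those with $n$ greatest \emph{critical}.

If Theorem \ref{main} fails, then a critical matrix exists. Switching, and replacing $A$ by $-A$, preserve criticality. The aim of this section is:

\begin{proposition}\label{real}
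A critical matrix is a charged signed graph.
\end{proposition}

\subsection{Critical Matrices}

\begin{lemma}\label{minimal}
Let $A$ be critical.
\begin{enumerate}
\item[(a)] Every proper subgraph of $A$ is cyclotomic. In particular, $A$ is connected.
\item[(b)] If $f$ is a nonzero polynomial with all its roots in $[-2,2]$, then $f(A)e_v\ne0$ for every $v$.
\item[(c)] If $A$ has an eigenvalue greater than $2$, then $2I-A$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting a vertex lowers $\tr A^2$ and does not raise $M(A)$, which gives (a).

Let $x$ be an eigenvector whose eigenvalue $\theta$ has $|\theta|>2$. If $x(v)=0$, then $\theta$ remains an eigenvalue when $v$ is deleted, contrary to (a). Hence $x^*f(A)e_v=f(\theta)\overline{x(v)}\neq0$, which gives (b).

Finally, suppose that $\theta>2$ and $Ay=2y$ with $y\neq0$. For a suitable scalar $s$, the vector $z=x+sy$ has a zero coordinate. But $z^*(2I-A)z=(2-\theta)|x|^2<0$, again contrary to (a).
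\end{proof}

The next lemma is our main tool. For a cubic vertex $v$, put
\[h_v=(A^2-3I)e_v.\]
Thus $h_v(v)=0$, and $h_v(u)=(A^2)_{uv}$ for $u\ne v$.

\begin{lemma}\label{local}
Let $A$ be critical.
\begin{enumerate}
\item[(a)] Every vertex has degree at most $3$.
\item[(b)] If $v$ is cubic, then $1\le|h_v|^2\le2$.
\item[(c)] If $u$ and $v$ are distinct cubic vertices, then $h_v(u)=(A^2)_{uv}=0$.
\item[(d)] $A$ has $n\ge5$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating if necessary, assume that $A$ has an eigenvalue $\theta>2$. Since $\theta_0^2<4.107$ and $A$ has no zero row, Lemma \ref{short} applies to $Q=4I-A^2$ and vectors with $|z|^2\le3$.

(a) If $\deg v\ge4$, then $e_v^*Qe_v\le0$. So $Qe_v=0$, contrary to Lemma \ref{minimal}(b).

(b) The vector $z=Ae_v$ has $|z|^2=3$ and $z^*Qz=12-|A^2e_v|^2=3-|h_v|^2$. Lemma \ref{minimal}(b) gives $Qz\ne0$, so $|h_v|^2<3$. It also gives $h_v\ne0$.

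(c) Suppose that $c=(A^2)_{uv}\ne0$. By interlacing, $A^2$ has an eigenvalue at least $3+|c|$. Hence $|c|<1.107$, and so $c=\pm1$. The vector $z=e_u+ce_v$ has $z^*Qz=0$, so $(2I-A)(2I+A)z=0$. By Lemma \ref{minimal}(c), $Az=-2z$. The $R$-matrix $A+zz^*$ therefore has the same spectrum as $A$, except that one eigenvalue $-2$ becomes $0$. It is a counterexample whose square has smaller trace, which is impossible.

(d) Let $\theta_2,\ldots,\theta_n$ be the other eigenvalues. They are at most $2$, by interlacing and Lemma \ref{minimal}(a). As $\det(2I-A)$ is a nonzero integer,
\[\prod_{i\ge2}(2-\theta_i)\ge\frac1{\theta-2}>37.7.\]
If $n\le3$, the product is less than $4.03^2$. If $n=4$, then (a) gives $\sum_{i\ge2}\theta_i^2<12-4=8$, so $\sum_{i\ge2}\theta_i>-\sqrt{24}>-5$. The integer $\tr A$ is then at least $-2$, and
\[\sum_{i\ge2}(2-\theta_i)=6-\tr A+\theta<10.03.\]
So the product is less than $(10.03/3)^3<37.4$. Hence $n\ge5$.
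\end{proof}

From here on we use freely that a critical graph is connected, has at least five vertices, and has all degrees at most $3$.

\subsection{Proof of Proposition \ref{real}}

By the degree bound, it is enough to show that all entries are real. Suppose that $A_{uv}$ is not. Then $|A_{uv}|^2=2$, since the value $3$ would make $\{u,v\}$ a connected component.

If $\deg u=2$, replace $u$ by two neutral vertices, each joined only to $v$, by an edge labelled $1$. (This is the familiar unfolding of a Dynkin diagram of type $B$ into one of type $D$.) The characteristic polynomial $t\chi_{A-u}-2\chi_{A-u-v}$ is multiplied by $t$. So $M(A)$ and $\tr A^2$ are unchanged while $n$ grows, contrary to criticality. Hence $u$ is cubic, and likewise $v$. Each of their rows has exactly one further nonzero entry, equal to $\pm1$.

One of them, say $v$, has a neighbour $v'\notin\{u,v\}$. By Lemma \ref{local}(c),
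\[0=(A^2)_{uv}=A_{uu}A_{uv}+A_{uv'}A_{v'v}.\]
At most one of the two terms is nonzero, so both vanish. Thus $u$ has a neighbour $u'\notin\{v,v'\}$.

One of $u',v'$ has a neighbour $w\notin\{u,v,u',v'\}$, and by symmetry we may suppose that $u'$ does. Then $|A_{u'v'}|\le1$, so $A_{u'v'}$ is real. It follows that
\[(A^2)_{uv'}=A_{uv}A_{vv'}+A_{uu'}A_{u'v'}\]
is not real, while $(A^2)_{uw}=A_{uu'}A_{u'w}\ne0$. So $|h_u|^2\ge2+1$, contrary to Lemma \ref{local}(b).\qed

\section{Charged Critical Graphs}

At this point Theorem \ref{main} would follow from \cite{McSm2}, but Lemma \ref{local} lets us finish directly. The next step is:

\begin{proposition}\label{neutral}
A critical graph has no charged vertex.
\end{proposition}

\subsection{Charged Cubic Vertices}

\begin{lemma}\label{cubic}
In a critical graph $A$, every cubic vertex is neutral.
\end{lemma}

\begin{proof}
Let $v$ be a charged cubic vertex with neighbours $a,b$, and put $K=\{v,a,b\}$. After negating and switching, $Ae_v=e_v+e_a+e_b$. Write $\alpha=A_{aa}$, $\beta=A_{bb}$ and $\gamma=A_{ab}$. Let $p$ and $q$ be the parts of $Ae_a$ and $Ae_b$ supported outside $K$. Then
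\[h_v=(1+\alpha+\gamma)e_a+(1+\beta+\gamma)e_b+p+q.\]

Suppose that $\gamma\ne0$. If $\alpha\ne0$, then $a$ is cubic and $h_v(a)$ is odd, contrary to Lemma \ref{local}(c). So $\alpha=0$, and likewise $\beta=0$. Then $|h_v|^2\le2$ gives $\gamma=-1$.

Suppose that $\gamma=0$. Then $|h_v|^2\le2$ gives $\alpha,\beta\le0$. If $\alpha=\beta=0$, it also gives $p+q=0$, so that $(A^2-A-2I)e_v=0$, contrary to Lemma \ref{minimal}(b).

Up to exchanging $a$ and $b$, the triple $(\alpha,\beta,\gamma)$ is therefore one of
\[\text{(I)}\ \ (0,0,-1),\qquad\text{(II)}\ \ (-1,-1,0),\qquad\text{(III)}\ \ (-1,0,0).\]

\emph{Claim: exactly one edge leaves $K$.} In case (III) the vertex $b$ is not cubic, because $h_v(b)=1$. So $|p|,|q|\le1$ in all three cases. By connectedness $p$ and $q$ are not both zero. Suppose that both are nonzero, so that $a$ is cubic.
\begin{itemize}
\item In cases (I) and (II), $b$ is cubic too, so $0=(A^2)_{ab}=1+p^Tq$. Then $p=-q$ and $h_v=0$, contrary to Lemma \ref{local}(b).
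\item In case (III), $|h_v|^2\le2$ forces $p=-q=\pm e_c$ for some vertex $c$. As $n\ge5$, this vertex has a third neighbour, so it is cubic and neutral. Then $(A^2)_{ac}=-A_{ac}\ne0$, contrary to Lemma \ref{local}(c).
\end{itemize}
This proves the claim, for every charged cubic vertex.

Let the edge leaving $K$ join $s\in\{a,b\}$ to $c$. Since $h_v(c)\ne0$, we have $\deg c\le2$. As $n\ge5$, the vertex $c$ is neutral and has exactly one other neighbour $c'$. If $s$ were charged, it would be a charged cubic vertex with neighbours $v$ and $c$. An edge would then leave $\{s,v,c\}$ at each of $v$ and $c$, contrary to the claim. So $s$ is neutral. We are thus in case (I) or (III), and may take $s=b$. After switching, the subgraph on $a,v,b,c,c'$ is
\[\begin{pmatrix}\alpha&1&\gamma&0&0\\1&1&1&0&0\\\gamma&1&0&1&0\\0&0&1&0&1\\0&0&0&1&\delta\end{pmatrix},\qquad\delta\in\{0,\pm1\}.\]
We need three characteristic polynomials:
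\begin{center}
\begin{tabular}{|c|c|c|}\hline
Case & $(\alpha,\gamma,\delta)$ & Characteristic polynomial\\\hline
(III) & $(-1,0,-1)$ & $\ell(t)$\\
(I) & $(0,-1,0)$ & $-\ell(-t)$\\
(I) & $(0,-1,1)$ & $(t^2-4)(t-1)(t^2-t-1)$\\\hline
\end{tabular}
\end{center}
(The first two rows correspond to the extremal graphs $5N$ and $5u$ of \cite{McSm2}.)

Each eigenvalue is a nondecreasing function of $\delta$. So in case (III) there is always an eigenvalue at least $\theta_0$, and in case (I) with $\delta\le0$ there is one at most $-\theta_0$. Both are impossible. In case (I) with $\delta=1$, the vertex $b$ is cubic and $h_b(c')\neq0$, so $\deg c'\le2$. The five vertices then form all of $A$, and the last row of the table shows that $A$ is cyclotomic, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{neutral}}

Suppose that the critical graph $A$ has a charged vertex. By Lemma \ref{cubic}, each charged vertex has just one neighbour. Also $A$ has a cubic vertex, since otherwise every row would have absolute sum at most $2$ and $A$ would be cyclotomic.

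Among all paths from a charged vertex to a cubic vertex, take a shortest one, $v_1,\ldots,v_k,w$. The vertices $v_2,\ldots,v_k$ are neutral of degree $2$, and $w$ is neutral with two further neighbours $a,b$. After negating and switching, $v_1$ has charge $1$ and all the edges just described are labelled $1$. Writing $v_0=v_1$, we have
\[h_w=e_{v_{k-1}}+g,\qquad\text{where }g=A(e_a+e_b)-2e_w.\]
As $g$ vanishes on the path, Lemma \ref{local}(b) gives $|g|\le1$.

If $a$ and $b$ were adjacent, they would be neutral, and $g(a)=g(b)=\pm1$. So they are not adjacent. If $a$ were charged, then $k=1$ by the choice of path, and $|g|\le1$ would force $Ae_b=e_w$, giving $n=4$. So $a$ is neutral, and likewise $b$.

Let $H$ be the subgraph on $v_1,\ldots,v_k,w,a,b$. The vector equal to $2$ on the path and $1$ at $a,b$ is a positive eigenvector of $H$ with eigenvalue $2$. So $H$ is cyclotomic, by Perron--Frobenius. If $g=0$, then $A$ preserves the span of $e_{v_1},\ldots,e_{v_k},e_w,e_a+e_b$ and acts on it as $H$ does. This gives $\chi_H(A)e_w=0$, contrary to Lemma \ref{minimal}(b).

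Hence $g=\pm e_c$ for a vertex $c\notin H$ adjacent to exactly one of $a,b$, say to $a$. Up to switching, $H$ and $c$ induce the tree $T_{1,2,k}$, with charge $1$ at $v_1$ and some charge $\delta$ at $c$. Call this subgraph $A'$. If $\delta\neq0$, then $k\le2$ by the choice of path. If $\delta=0$, then $k\le6$, since otherwise $T_{1,2,6}$ would be a proper subgraph of $A$.

Put $t=2.027>\theta_0$, so that $tI-A'$ is positive definite. Apply Gaussian elimination along the three legs, working towards $w$. The last pivot must be positive, and it equals $s_\delta-r_k$, where
\[s_\delta=t-\frac1t-\frac1{t-1/(t-\delta)},\qquad r_1=\frac1{t-1},\qquad r_{j+1}=\frac1{t-r_j}.\]
Truncated to three decimals, the values are:
\begin{center}
\begin{tabular}{|cccccc|ccc|}\hline
$r_1$&$r_2$&$r_3$&$r_4$&$r_5$&$r_6$&$s_{-1}$&$s_0$&$s_1$\\\hline
0.973&0.949&0.927&0.909&0.895&0.883&0.944&0.881&0.584\\\hline
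\end{tabular}
\end{center}
So $s_{\pm1}<r_k$ for $k\le2$, and $s_0<r_k$ for $k\le6$. This is a contradiction.\qed

\section{Uncharged Critical Graphs}

Two facts remain to be proved.

\begin{proposition}\label{both}
A critical graph has an eigenvalue greater than $2$ and an eigenvalue less than $-2$.
\end{proposition}

\begin{proposition}\label{gap}
The largest eigenvalue of an integer symmetric matrix with zero diagonal does not lie in $(2,\mu_0)$.
\end{proposition}

\subsection{Proof of Proposition \ref{both}}

Let $A$ be critical. By Propositions \ref{real} and \ref{neutral} it is a signed graph. Negating if necessary, assume that it has an eigenvalue greater than $2$. Call a cycle \emph{positive} if the product of its edge labels is $1$.

We first show that $A$ has no chordless positive cycle. Suppose that $Z$ is one. Switch so that all its edges are labelled $1$, and let $y$ be its indicator vector. Then $(2I-A)y$ vanishes on $Z$, so $y^T(2I-A)y=0$. But $(2I-A)y\neq0$ by Lemma \ref{minimal}(c). Hence some $c\notin Z$ has $\sum_{u\in Z}A_{cu}\ne0$, and Lemma \ref{short} with $\eta=0.027$ gives $|Z|\ge13$.

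If $c$ were joined to two vertices $u,u'\in Z$ by edges of the same sign, these would be cubic with $(A^2)_{uu'}>0$, contrary to Lemma \ref{local}(c). As the sum above is nonzero, $c$ therefore has exactly one neighbour on $Z$. So $c$ and nine suitable consecutive vertices of $Z$ form, up to switching, a proper subgraph $T_{1,2,6}$. This contradicts Lemma \ref{minimal}(a).

Now suppose that no eigenvalue is less than $-2$. The spectrum is then not symmetric about $0$, so $A$ is not bipartite. A shortest odd cycle $Z$ is chordless, and hence not positive. Switch so that all its edges are labelled $-1$. Its indicator vector $y$ has $y^T(2I+A)y=0$, and $2I+A$ is positive semidefinite, so $Ay=-2y$.

Since $Z$ is cyclotomic, it is not all of $A$, and some $c\notin Z$ is adjacent to it. As $\sum_{u\in Z}A_{cu}=0$ and $\deg c\le3$, exactly two edges join $c$ to $Z$, and they have opposite signs. Their endpoints cut $Z$ into two arcs. The arc of odd length forms with $c$ a chordless positive cycle, which we have just excluded.\qed

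\subsection{Proof of Proposition \ref{gap}}

For ordinary graphs this gap is classical \cite{CDG}; see \cite{BN} for related results on least eigenvalues. We reduce to ordinary graphs by a change of basis known in the theory of integral quadratic forms as an \emph{inflation}. It goes back to Gabrielov and Ovsienko (see \cite{St} for an account). The point here is that it lowers the largest eigenvalue.

Suppose that $A$ is an integer symmetric matrix with zero diagonal whose largest eigenvalue $\theta$ lies in $(2,\mu_0)$. Choose $A$ with $n$ least, and then with $\theta$ least. This is possible because $|A_{uv}|\le\theta$, which leaves finitely many matrices of each size. Let $x$ be a real eigenvector for $\theta$, and put $F(z)=z^T(2I-A)z$ for real $z$. By interlacing and the choice of $n$, no proper subgraph has an eigenvalue greater than $2$. So $A$ is connected, and
\begin{equation}\label{support}
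\text{if $F(z)<0$, then $z$ has no zero coordinate.}
\end{equation}
Moreover,
\begin{equation}\label{positive}
F(z)>0\quad\text{for all }z\in\Z^n\text{ with }0<|z|^2\le48.
\end{equation}
Indeed, otherwise Lemma \ref{short} with $\eta=0.0067$ gives $Az=2z$. Then $F(x+sz)=F(x)<0$ for all real $s$, contrary to \eqref{support}. Applied to $e_u\pm e_v$, \eqref{positive} shows that all entries of $A$ lie in $\{0,\pm1\}$.

\paragraph{Removing the signs.}
By \eqref{support} we may switch so that all coordinates of $x$ are positive. Then any $z$ with $F(z)<0$ has all its coordinates of one sign. To see this, negate $z$ if necessary so that $x^Tz\ge0$. For all $s\ge0$,
\[F(z+sx)=F(z)+(2-\theta)\left(2s\,x^Tz+s^2|x|^2\right)<0,\]
so by \eqref{support} every coordinate of $z$ is positive.

Suppose that $A_{uv}=-1$. Let $P$ be the invertible matrix that sends $e_u$ to $e_u-e_v$ and fixes the other basis vectors. Define $A'$ by
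\[2I-A'=P^T(2I-A)P.\]
Since $F(e_u-e_v)=2$, the integer symmetric matrix $A'$ has zero diagonal. Its largest eigenvalue $\theta'$ exceeds $2$, because $F$ takes negative values. Let $x'$ be a real eigenvector for $\theta'$, and put $z=Px'$. Then $F(z)=(2-\theta')|x'|^2<0$, so $z(u)$ and $z(v)$ have the same sign. Hence $x'=z+z(u)e_v$ is strictly longer than $z$. But
\[(\theta'-2)|x'|^2=-F(z)\le(\theta-2)|z|^2,\]
so $2<\theta'<\theta$, contrary to the choice of $A$. Thus $A$ is the adjacency matrix of an ordinary connected graph $G$.

\paragraph{Ordinary graphs.}
For $k\ge1$, let $W_k$ be the path on $k$ vertices with two leaves attached at each end, so that $W_1$ is the star with four leaves. Each of the following graphs, familiar from Smith \cite{Smith}, has a positive eigenvector $y$ with eigenvalue $2$. For the last three we give the value at the centre, followed by the values along each leg.
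\begin{center}
\begin{tabular}{|c|c|c|}\hline
Graph&$y$&$|y|^2$\\\hline
$k$-cycle&$1$ everywhere&$k$\\
$W_k$&$2$ on the path, $1$ on the leaves&$4k+4$\\
$T_{2,2,2}$&$3;\ \ 2,1;\ \ 2,1;\ \ 2,1$&$24$\\
$T_{1,3,3}$&$4;\ \ 2;\ \ 3,2,1;\ \ 3,2,1$&$48$\\
$T_{1,2,5}$&$6;\ \ 3;\ \ 4,2;\ \ 5,4,3,2,1$&$120$\\\hline
\end{tabular}
\end{center}
By Perron--Frobenius these graphs have largest eigenvalue $2$, so $G$ is not a subgraph of any of them. If $G$ contains a copy of one of them, induced or not, then $F(y)\le0$, and so $|y|^2>48$ by \eqref{positive}. Also $G$ contains no copy of $T_{1,2,6}$, induced or not, because $\theta<\mu_0$.

If $G$ has a cycle, then a shortest one is chordless, has more than $48$ vertices, and is not all of $G$. Together with an adjacent vertex it contains $T_{1,2,6}$. So $G$ is a tree.

If $G$ contains some $W_k$, take $k$ least. Then $k\ge12$, and some further vertex is attached to this $W_k$. By the choice of $k$ it is attached at a leaf, and we again find $T_{1,2,6}$.

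So $G$ contains no $W_k$, and is therefore a path or a tree $T_{a,b,c}$. Since it contains none of $T_{2,2,2}$, $T_{1,3,3}$ and $T_{1,2,6}$, it is a subgraph of some $W_k$ or of $T_{1,2,5}$. This is a contradiction.\qed

\section{Lehmer's Conjecture for $\mathcal{O}_{\Q(\sqrt d)}$-matrices}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, there is a critical matrix $A$. By Propositions \ref{real} and \ref{neutral}, it is an integer symmetric matrix with zero diagonal. By Proposition \ref{both}, each of $A$ and $-A$ has largest eigenvalue greater than $2$. By Proposition \ref{gap}, both of these eigenvalues are at least $\mu_0$. Hence
\[M(A)\ge m(\mu_0)^2=\lambda_0,\]
so $A$ is not a counterexample after all.
\end{proof}

\end{document}
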